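\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{Co}[Th]{Corollary}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\op}{\oplus}
\newcommand{\s}{\sigma}
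\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Polynomial growth and homological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{G_n\}$ be a symmetric monoidal family of finite groups, generated in bounded rank, such that $\log|G_n|$ grows at most polynomially. We prove that its destabilization complexes are highly connected, so that it satisfies twisted homological stability in a linear range. The proof uses the classification of finite simple groups. The statement fails without the growth assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ and $x$ be objects of a symmetric monoidal category, and let $G_n=\Aut(a\op x^{\op n})$. Randal-Williams and Wahl \cite{RWW} attach to these groups semi-simplicial sets $W_n(a,x)$, the \emph{destabilization complexes}. When the category is locally homogeneous (Definition~\ref{def:LH}), the set of $p$-simplices is $G_n/G_{n-p-1}$, and homological stability follows once the complexes are known to be highly connected. Proving this connectivity is the hard part of a stability theorem, and it is usually done one family at a time.

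Connectedness alone is much easier to check: $W_n(a,x)$ is connected exactly when $G_n$ is generated by $G_{n-1}$ and the transposition of the last two summands. Say that groups $G_n$ have \emph{polynomial growth} if they are finite and $\log|G_n|\le n^\delta$ for some $\delta$ and all large $n$. Our main result is that for such groups there is nothing more to check.

\begin{Th}\label{thm:A}
Let $(\Ccal,\op,0)$ be a symmetric monoidal category, locally homogeneous at $(a,x)$, such that the groups $G_n=\Aut(a\op x^{\op n})$ have polynomial growth. If $W_n(a,x)$ is connected for all large $n$, then there are constants $b$ and $k$ such that $W_n(a,x)$ is $\lfloor\frac{n-b}{k}\rfloor$--connected for all $n$.
\end{Th}

The theorem can be applied without knowing what the groups are. For instance, choose any automorphisms of the truncated polynomial ring $\F_p[t_1,\dots,t_s]/(t_1,\dots,t_s)^d$, and for $n\ge s$ let $G_n$ be the group that they generate, together with the permutations of the variables, on the corresponding ring in $n$ variables. The theorem applies to every such choice. One can use instead matrices over a finite ring, or automorphisms of the free groups in a variety of bounded exponent and nilpotency class. Some growth assumption is needed, see Example~\ref{ex:paths}.

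We deduce Theorem~\ref{thm:A} from a result about FI-groups, that is, functors $S\mapsto K_S$ from finite sets and injections to groups. We call $K$ \emph{generated in finite degree} if each $K_S$ is generated by the images of the $K_T$ with $T\subset S$ of bounded size. Write $[n]=\{1,\dots,n\}$.

\begin{Th}\label{thm:B}
Let $K$ be an FI-group with injective structure maps, generated in finite degree, such that the groups $K_{[n]}$ have polynomial growth.
\begin{enumerate}
\item There is a constant $c$ such that, for $n\ge 2m+c$, the complex with simplices $\coprod_{\emptyset\ne I\subset[m]}K_{[n]}/K_{[n]\sm I}$ is $(\lceil m/c\rceil-2)$--connected.
\item For every $i$, the FI-module $H_i(K;\Z)$ is finitely generated.
\end{enumerate}
\end{Th}

For abelian $K$ this follows from the structure theory of FI-modules \cite{CEFN,Nagpal}, and Theorem~\ref{thm:B} can be viewed as a nonabelian extension of that theory. Our proof uses these results, as well as the uniform bounds of Church and Ellenberg \cite{CE}. Coset complexes as in (1) were studied by Abels and Holz \cite{AH}. Their relation to the homology of FI-groups is developed in \cite{CMNR}, where the connectivity is an input.

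\subsection*{Relationship to homological stability}

After replacing $a$ by $a\op x^{\op N}$ for a large $N$, Theorem~\ref{thm:A} supplies the connectivity hypothesis of \cite[Thms~3.1 and 4.20]{RWW}. This gives the following.

\begin{Co}
Under the assumptions of Theorem~\ref{thm:A}, and for every coefficient system $F$ of finite degree, the map $H_i(G_n;F_n)\to H_i(G_{n+1};F_{n+1})$ is an isomorphism in a range of degrees growing linearly with $n$.
\end{Co}

For finite groups, results of this kind were known for particular families, such as symmetric groups, wreath products, and general linear and unitary groups over finite rings; see \cite[Sec~5]{RWW} and \cite{PS}.

Conjecture~C of \cite{RWW} predicts that twisted stability forces the destabilization complexes to be highly connected. Motivated by it, Lesh, Schreiner and Wahl \cite{LSW} proved a connectivity theorem that is not tied to one family: in the symmetric, locally standard case, high connectivity passes from $W_n(a,x)$ to $W_n(a,x^{\op r})$. That result was our starting point. Theorem~\ref{thm:A} needs no higher connectivity as input. For families of polynomial growth generated in bounded rank, it establishes both the hypothesis and the conclusion of the conjecture.

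\subsection*{Organization of the paper}
Section~\ref{sec:cubes} collects estimates for coset complexes. In Section~\ref{sec:sigma} we call a group with an action of the infinite symmetric group \emph{good} if its coset complexes are highly connected, and we show that extensions of good groups are good. We then prove goodness for alternating and classical groups in Section~\ref{sec:classical}, for groups of units of suitable rings in Section~\ref{sec:rings}, and for groups of polynomial growth in Section~\ref{sec:growth}. Section~\ref{sec:W} deduces Theorem~\ref{thm:A}. The classification of finite simple groups is used twice: in Theorem~\ref{thm:GS}, and in Step~2 of the proof of Theorem~\ref{thm:good}.

\section{Cubes of groups and coset complexes}\label{sec:cubes}

For a space $X$, let $\eta(X)$ be its connectivity plus $2$. Thus $\eta(\emptyset)=0$, and $\eta(X)\ge 1,2,3$ means that $X$ is non-empty, connected, simply connected respectively. We have $\eta(X*Y)\ge\eta(X)+\eta(Y)$. Lower bounds for $\eta$ will often be real numbers.

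If $Y$ is obtained from $X$ by successively coning off maps from complexes with $\eta\ge k$, then up to homotopy only cells of dimension at least $k$ are attached, so
\begin{equation}\label{eq:cone}
\eta(X)\ge\min(k,\eta(Y))\quad\text{and}\quad \eta(Y)\ge\min(k+1,\eta(X)).
\end{equation}
Gluing in $\Delta^{s-1}*L$ along $\partial\Delta^{s-1}*L$ is such an operation, with $k=s-1+\eta(L)$. For a map $f:P\to Q$ of finite posets we have the standard consequence
\begin{equation}\label{eq:fibre}
\eta(P)\ge\min\Big(\eta(Q),\ \min_{q\in Q}\big(\eta(f^{-1}Q_{\le q})+\eta(Q_{>q})\big)\Big).
\end{equation}
Indeed, order $P\sqcup Q$ by putting $p<q$ when $f(p)\le q$. This poset is homotopy equivalent to $Q$, and adding the elements $q$ to $P$ from the top down cones off the joins $f^{-1}Q_{\le q}*Q_{>q}$.

\begin{definition}
A \emph{cube of groups} on a finite set $J$ is an increasing family $K=(K_I)_{I\subset J}$ of subgroups of a finite group $K_J$. Its \emph{coset complex} $X(K)$ has one simplex of \emph{type} $I$, of dimension $|I|-1$, for each non-empty $I\subset J$ and each element of $K_J/K_{J\sm I}$. The face maps are the projections. The \emph{faces} of $K$ are the cubes $(K_{B\cup I})_{I\subset J'}$ with $B,J'\subset J$ disjoint. We say that $K$ has \emph{slope} $1/c$ if the coset complex of each such face has $\eta\ge|J'|/c$.
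\end{definition}

The complex $X(K)$ is a regular cell complex, which we identify with its poset of simplices. The poset above a simplex of type $I$ is the coset complex of the restriction of $K$ to the subsets of $J\sm I$. The group $K_J$ acts with a simplex as strict fundamental domain. So if $X(K)$ is connected, then $K_J$ is generated by the $K_{J\sm\{j\}}$, and if it is simply connected, then $K_J$ is the colimit of the $K_I$ with $I\ne J$; see \cite[Cor~II.12.21]{BH}.

\begin{lemma}\label{lem:ext}
Let $N,K,Q$ be cubes on $J$ with compatible exact sequences $1\to N_I\to K_I\to Q_I\to 1$. If $N$ and $Q$ have slope $1/c$, then so does $K$. In particular, any finite product of cubes of slope $1/c$ has slope $1/c$.
\end{lemma}

\begin{proof}
The assumptions pass to faces, so it is enough to estimate $\eta(X(K))$. Under $X(K)\to X(Q)$, the preimage of a closed simplex of type $I$ is isomorphic to the coset complex of the face $(N_{(J\sm I)\cup I'})_{I'\subset I}$, which has $\eta\ge|I|/c$. The poset above the simplex has $\eta\ge|J\sm I|/c$. Now apply \eqref{eq:fibre}.
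\end{proof}

The next lemma is a variant of the coloring arguments of \cite{Meshulam} and \cite[Sec~3]{HW}.

\begin{lemma}\label{lem:rainbow}
Let $Y$ be a finite simplicial complex with vertices colored by a finite set $J$. Suppose that for every simplex $\s$, possibly empty, and every color $j$ not used by $\s$, the part of the link of $\s$ of color $j$ has $\eta\ge w-|\s|$. Then the subcomplex $X$ of simplices with no repeated color has $\eta(X)\ge\min(|J|,w/2)$.
\end{lemma}

\begin{proof}
Here $|\s|$ is the number of vertices of $\s$. We use induction on $|J|$, and may assume $J\neq\emptyset$ and $w>0$. Fix a color $j$. The complex $Y$ is built from its part of color $j$ by attaching, in order of size, each simplex $\s$ not using $j$, joined with the part of its link of color $j$. By \eqref{eq:cone}, $\eta(Y)\ge w$.

We can also build $Y$ from $X$. For each non-empty $\s$ in which every color that occurs is repeated, attach $\s*X_\s$ along $\partial\s*X_\s$, in order of size. Here $X_\s$ consists of the simplices in the link of $\s$ whose colors are distinct and not used by $\s$. As $\s$ uses at most $|\s|/2$ colors and $|\s|\ge2$, induction gives
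\[
|\s|-1+\eta(X_\s)\ge|\s|-1+\min\Big(|J|-\frac{|\s|}2,\frac{w-|\s|}2\Big)\ge\min\Big(|J|,\frac w2\Big).
\]
The result follows from \eqref{eq:cone}.
\end{proof}

\begin{lemma}\label{lem:regroup}
Let $K$ be a cube on a set $\Bcal$ whose restriction to each $\Bcal'\subset\Bcal$ has a coset complex with $\eta\ge\min(|\Bcal'|,w)$. Assign to each $b\in\Bcal$ a non-empty set $s(b)\subset J$ of size at most $d$, and define a cube on $J$ by $K'_I=K_{\{b\,:\,s(b)\subset I\}}$. Then $\eta(X(K'))\ge\min(|J|/d,w)$.
\end{lemma}

\begin{proof}
Let $\Bcal(I)$ be the set of $b$ such that $s(b)$ meets $I$. If $\Bcal(\{j\})$ is empty for some $j$, then $X(K')$ is a cone. Otherwise $|\Bcal|\ge|J|/d$, and the simplices of type $I$ in $X(K')$ are the simplices of type $\Bcal(I)$ in $X(K)$.

Let $P$ be the poset of pairs $(I,\s)$ with $\emptyset\ne I\subset J$ and $\s$ a simplex of $X(K)$ whose type contains $\Bcal(I)$. Replacing $\s$ by its face of type $\Bcal(I)$ deforms $P$ onto $X(K')$. Consider the projection $f:P\to X(K)$. The poset $f^{-1}X(K)_{\le\s}$ has a largest element unless it is empty. If it is empty, every $j\in J$ lies in $s(b)$ for some $b$ outside the type of $\s$. There are then at least $|J|/d$ such $b$, so $\eta(X(K)_{>\s})\ge\min(|J|/d,w)$. Apply \eqref{eq:fibre}.
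\end{proof}

\section{Groups with an action of the infinite symmetric group}\label{sec:sigma}

Let $\Sigma=\bigcup_n\Sigma_n$, and for a finite set $S\subset\mathbb N$ let $\Sigma^S$ be its pointwise stabilizer. If $\Sigma$ acts on a set $X$, we write $X_S$ for the fixed points of $\Sigma^S$, and say that they are \emph{supported in} $S$. A \emph{$\Sigma$-set} is a set with an action such that $X=\bigcup_SX_S$. We define $\Sigma$-groups, $\Sigma$-modules and $\Sigma$-rings likewise, with actions by automorphisms. \emph{Finitely generated} means generated by finitely many orbits, and \emph{large} sets are finite sets of large cardinality.

Each element $\omega$ of a $\Sigma$-set has a smallest support $s(\omega)$, since $\Sigma^S$ and $\Sigma^T$ generate $\Sigma^{S\cap T}$. An element with finite $\Sigma^S$-orbit is supported in $S$, because its stabilizer in $\Sigma^S$ contains the alternating group and a transposition. By \emph{shifting} we mean restricting the action to some $\Sigma^T\cong\Sigma$. This splits each orbit into finitely many orbits.

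A $\Sigma$-module $M$ gives an FI-module $S\mapsto M_S$. Recall that an FI-module is \emph{induced} from degree $i$ if it has the form $S\mapsto\bigoplus_{I\subset S,|I|=i}N_I$, with $N$ a functor on bijections. It is \emph{semi-induced} if it has a finite filtration with induced quotients. Finitely generated FI-modules are noetherian \cite{CEFN}, and their large shifts are semi-induced \cite{Nagpal}. The generation degree of these shifts is eventually constant. We call it the \emph{degree}; it does not increase on passing to subquotients. See \cite[Sec~2]{CMNR}, where it is called the stable degree.

\begin{lemma}\label{lem:modules}
Let $M\neq0$ be a finitely generated $\Sigma$-module. Then $S\mapsto M_S$ is a finitely generated FI-module. If its degree is at most $d$, then the following hold.
\begin{enumerate}
\item Suppose $M$ is generated by the orbits of finitely many $v_\alpha\in M_{S_\alpha}$ with $|S_\alpha|\le k$. For $|S|\ge k+d$, the group $M_S$ is spanned by the $\s v_\alpha$ with $\s S_\alpha\subset S$.
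\item $M$ is generated by the orbits of the elements of $M_{[2d+1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'_S$ be the span in (1). This is a finitely generated torsion-free FI-module, so it embeds in a semi-induced shift $P$ of itself. An element of $\operatorname{colim}P$ supported in $S$ lies in $P_S$, since this holds for induced modules and passes to extensions. So $M'\subset M\subset P$ as FI-modules, and $M/M'$ is the torsion submodule of $P/M'$. Thus $M$ is finitely generated, and $P$ is generated in degrees $\le d$. By \cite[Cor~F]{CE}, the quotient $P/M'$ has no torsion in degrees $\ge k+d$, which is (1).

The torsion-free module $P/M$ embeds in a semi-induced module $P'$ generated in degrees $\le d$. The cokernel $C$ of $P\to P'$ is presented in degrees $\le d$, so its second FI-homology vanishes above degree $2d+1$ by \cite[Thm~A]{CE}. Semi-induced modules have no higher FI-homology, so the exact sequence $0\to M\to P\to P'\to C\to 0$ gives (2).
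\end{proof}

If $M$ has finite exponent, then the groups $M_S$ are finite. Applying (2) to submodules then shows that $M$ has finite length.

Let $\theta_e=(1-c_1)\cdots(1-c_e)\in\Z\Sigma$, where the $c_i$ are disjoint $3$-cycles. This element is well defined up to conjugation. If $M$ has degree exactly $d$, some shift has a non-zero subquotient induced from degree $d$. Letting the $c_i$ move the $d$ points indexing one summand, we find for some $N$ and all large $n$ that
\begin{equation}\label{eq:degree}
\theta_dM\ne0\qquad\text{and}\qquad|M_{[n]}|\ge2^{\binom{n-N}{d}}.
\end{equation}

\begin{lemma}\label{lem:small}
For any prime $p$, an $\F_p\Sigma_n$-module of dimension less than $\binom{\lfloor n/5\rfloor}{e}$ is annihilated by $\theta_e$.
\end{lemma}

\begin{proof}
Choose $t=\lfloor n/5\rfloor$ disjoint $5$-element sets, a prime $\ell\in\{3,5\}$ different from $p$, and an $\ell$-cycle $u_i$ on the $i$th set. Over $\overline{\F}_p$ the module is a sum of characters of $\prod\langle u_i\rangle$. A character that is non-trivial on exactly $s\ge e$ factors has at least $\binom ts2^s\ge\binom te$ conjugates under the normalizer, so it cannot occur. Hence $\prod_{i\le e}(1-u_i)$ acts as zero. As $A_5$ is simple, $1-u_i$ generates the augmentation ideal of the $i$th copy of $A_5$ as a two-sided ideal. So $\theta_e$ also acts as zero.
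\end{proof}

\begin{definition}
A $\Sigma$-group $\Gamma$ is \emph{good} if all the $\Gamma_S$ are finite and there is an integer $c\ge1$ such that the cube $(\Gamma_{B\cup I})_{I\subset J}$ has slope $1/c$ whenever $B$ and $J$ are disjoint and $|B|\ge|J|+c$.
\end{definition}

The faces of such a cube are cubes of the same kind, and $c$ can always be increased. A group is good if and only if a shift of it is good, since a large set $B$ can be moved to contain any given finite set. Finite $\Sigma$-groups have trivial action and are good.

\begin{lemma}\label{lem:good}
Let $\Gamma$ be a $\Sigma$-group and $N$ an invariant normal subgroup.
\begin{enumerate}
\item Suppose $\Gamma$ is good, and let $K_S\le\Gamma_S$ be an increasing equivariant family of subgroups with union $\Gamma$. Then $K_S=\Gamma_S$ for large $S$.
\item If $N$ and $\Gamma/N$ are good, then $\Gamma$ is good.
\item If $\Gamma$ is good and $N$ has finite index, then $N$ is good.
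\end{enumerate}
\end{lemma}

\begin{proof}
Coset complexes with $|J|=c+1$ and $B$ large are connected. So there is an $s$ such that each $\Gamma_S$ is generated by the $\Gamma_T$ with $T\subset S$ and $|T|\le s$. The finite group $\Gamma_{[s]}$ lies in some $K_{[n]}$ with $n\ge s$, and (1) holds for $|S|\ge n$. In (2) and (3), part (1) shows that $\Gamma_S\to(\Gamma/N)_S$ is onto for large $S$. Its kernel is $N_S$, so (2) follows from Lemma~\ref{lem:ext}. In (3), the coset complexes of $N$ and $\Gamma$ agree for large $B$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $H=\bigoplus_{\omega\in\Omega}H_\omega$ be a restricted direct product of non-trivial groups. Suppose $H$ is a $\Sigma$-group, with $\Sigma$ permuting the factors in finitely many orbits. Regard $H_\omega$ as a $\Sigma^{s(\omega)}$-group.
\begin{enumerate}
\item If each $H_\omega$ is good, then $H$ is good.
\item If each $H_\omega$ is good and nonabelian simple, then any invariant subgroup of $H$ whose projection to each factor is trivial or onto is good.
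\item If each $H_\omega$ is finite, then any invariant subgroup of $H$ is good.
\end{enumerate}
Moreover, finitely generated $\Sigma$-modules of finite exponent are good.
\end{lemma}

\begin{proof}
(1) Let $t$ bound the numbers $|s(\omega)|$, and let $c$ be a constant that works for every $H_\omega$. An element of $H_S$ has finitely many non-trivial coordinates, so their indices are supported in $S$. Hence $(H_{B\cup I})_{I\subset J}$ is a finite product of cubes $K^\omega$, where $K^\omega_I=(H_\omega)_{B\cup I}$ if $s(\omega)\subset B\cup I$, and $K_I^\omega=1$ otherwise. By Lemma~\ref{lem:ext}, it is enough to show that $\eta(X(K^\omega))\ge|J|/(c+t)$ whenever $|B|\ge|J|+c+t$.

This is clear if $|J|\le t$, or if the cube is trivial. Otherwise put $T=s(\omega)\cap J$, and let $X'$ be the subcomplex of simplices whose type misses $T$. It is the coset complex of $((H_\omega)_{B\cup T\cup I})_{I\subset J\sm T}$. If $T\ne\emptyset$, the rest of $X(K^\omega)$ consists of one simplex of type $J$ for each element of $K^\omega_J$, attached only along its face of type $J\sm T$. So $X(K^\omega)\simeq X'$, and $\eta(X')\ge\max(1,(|J|-t)/c)\ge|J|/(c+t)$.

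The statement about modules follows from (1) and Lemma~\ref{lem:good}(2), because a shift is filtered by induced modules with finite summands.

(2) Let $D$ be the subgroup. Discard the indices with trivial projection, and call two indices equivalent if the projections of $D$ have the same kernel. Then $D$ embeds in the restricted product of its simple quotients, one for each class. As these are nonabelian, $D$ maps onto every finite subproduct. Take $g\in D$ with a non-trivial coordinate at a given class. Choose $h\in D$ that does not commute with $g$ in this coordinate and is trivial in the other coordinates where $g$ is non-trivial. Then $[g,h]\ne1$ lies in the given factor, so $D$ contains that factor by simplicity. Thus $D$ is the whole restricted product, and (1) applies.

(3) Use induction on $\max|H_\omega|$. By Lemma~\ref{lem:good}(2) we may treat one orbit at a time, and we may assume that the projections are onto. A proper non-trivial characteristic subgroup of $H_\omega$ can be transported along the orbit, and then induction applies to the resulting subgroup and quotient. If there is none, $H_\omega$ is elementary abelian or a product of nonabelian simple groups. In the first case we have a finitely generated module. In the second we use (2) if $H_\omega$ is simple, and otherwise reindex $H$ by the simple factors and use induction.
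\end{proof}

\section{Alternating and classical groups}\label{sec:classical}

We write $\Sym(\Lambda)$ for the group of permutations of $\Lambda$ that move finitely many points. A \emph{formed space} over a finite field $F$ is a vector space $E$ with one of the following structures:
\begin{itemize}
\item[-] a nondegenerate alternating or hermitian form $\lambda$, with $q(v)=\lambda(v,v)$;
\item[-] a quadratic form $q$ whose polar form $\lambda$ is nondegenerate;
\item[-] a splitting $E=V\op\Pi$ and a nondegenerate symmetric form $\lambda$ vanishing on both summands, with $q=0$.
\end{itemize}
In the last case, which we call \emph{split}, all vectors, subspaces and maps are taken to be homogeneous for the splitting. It gives the general linear groups.

For a finite dimensional subspace $D$, let $\Is(D)$ be the group of isometries $g$ of $E$ with $(g-1)E\subset D$. This is the pointwise stabilizer of $D^\perp$. We allow $D$ to be degenerate. Let $\Is(E)$ be the union of these groups.

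\begin{lemma}\label{lem:fine}
Let $D_0\subset D$ be finite dimensional subspaces, where $D_0$ contains $w$ orthogonal hyperbolic planes, and let $\Bcal$ be a basis of a complement of $D_0$ in $D$. Then the coset complex of the cube $(\Is(D_0+\langle I\rangle))_{I\subset\Bcal}$ has $\eta\ge\min(|\Bcal|,w/2)$. The same bound holds for the cube $(\Sym(\Lambda_0\sqcup I))_{I\subset\Bcal}$ when $|\Lambda_0|=w$.
\end{lemma}

\begin{proof}
Choose vectors $z_b\in D_0^\perp$ dual to $\Bcal$. Then $\Is(D_0+\langle\Bcal\sm I\rangle)$ is the stabilizer in $\Is(D)$ of the tuple $(z_b)_{b\in I}$. Let $Y$ be the complex whose vertices of color $b$ are the $v\in z_b+D$ with $q(v)=q(z_b)$. A set of vertices is a simplex if it is linearly independent modulo $D^\perp$, and $\lambda(v,v')=\lambda(z_b,z_{b'})$ whenever $v,v'$ have distinct colors $b,b'$.

If $(v_b)_{b\in I}$ is a simplex with distinct colors, the map that fixes $D^\perp$ and sends $z_b$ to $v_b$ is an injective isometry. By Witt's theorem, applied in a finite dimensional nondegenerate subspace containing $D$ and the $z_b$, it extends to an element of $\Is(D)$. So the coset complex is the subcomplex of $Y$ with no repeated color, and we check the hypothesis of Lemma~\ref{lem:rainbow}.

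Let $\s$ be a simplex not using the color $b$. Its vertices define independent functionals on $D$. So the vectors of $z_b+D$ having the required pairings with $\s$ form a coset $v_0+(D\cap\s^\perp)$. The space $D\cap\s^\perp$ contains at least $w-|\s|$ orthogonal hyperbolic pairs $(e_i,f_i)$, and we can choose $v_0$ orthogonal to them. There are scalars $\alpha_i$ such that $v_0+e_i+\alpha_if_i$ has the same value of $q$ as $z_b$. (In the split case, take $e_i$ in the same summand as $z_b$, and $\alpha_i=0$.) Pairing with the $f_i$ shows that these vectors are independent modulo $D^\perp+\langle\s\rangle$. The part of the link of $\s$ of color $b$ is therefore the independence complex of a matroid of rank at least $w-|\s|$, and so has $\eta\ge w-|\s|$.

For symmetric groups, let the simplices of $Y$ be the sets of pairs $(b,v)\in\Bcal\times(\Lambda_0\sqcup\Bcal)$ with distinct second coordinates. The relevant parts of the links are simplices, and they are non-empty when $|\s|<w$.
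\end{proof}

\begin{proposition}\label{prop:classical}
Let $\Lambda$ be an infinite $\Sigma$-set with finitely many orbits. Let $E$ be an infinite dimensional formed space that is a finitely generated $\Sigma$-module, with $\Sigma$ acting by isometries. Then $\Sym(\Lambda)$ and $\Is(E)$ are good.
\end{proposition}

\begin{proof}
We first show that $\Is(E)_S=\Is(E_S)$. If $g$ commutes with $\Sigma^S$, then $(g-1)E$ is a finite invariant set, so it lies in $E_S$. Conversely, if $g\in\Is(E_S)$ and $\s\in\Sigma^S$, then $(\s-1)E\subset E_S^\perp$, so that $(g-1)(\s-1)=0=(\s-1)(g-1)$.

As $E$ is infinite and finitely generated, $3$-cycles act non-trivially on it. Hence they act non-trivially on $E_B/(E_B\cap E_B^\perp)$ for large $B$. By Lemma~\ref{lem:small} with $e=1$, this space has dimension at least $\lfloor|B|/5\rfloor$ over the prime field. Anisotropic spaces over $F$ have dimension at most $2$. So there is $\varepsilon>0$ such that $E_B$ contains at least $\varepsilon|B|$ orthogonal hyperbolic planes for large $B$.

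Let $d\ge1$ bound the degree of $E$. For large $B$, the FI-module $I\mapsto E_{B\sqcup I}$ is semi-induced. Lifting bases of its induced quotients gives a set $\Bcal$ of vectors and non-empty sets $s(b)\subset J$ of size at most $d$ such that, for each $I\subset J$, the $b$ with $s(b)\subset I$ form a basis of a complement of $E_B$ in $E_{B\cup I}$. By Lemmas~\ref{lem:fine} and~\ref{lem:regroup}, the coset complex of $(\Is(E_{B\cup I}))_{I\subset J}$ has $\eta\ge\min(|J|/d,\varepsilon|B|/2)$. So $\Is(E)$ is good.

Similarly $\Sym(\Lambda)_S=\Sym(\Lambda_S)$. Some point of $\Lambda$ has non-empty support, so $|\Lambda_B|\ge\varepsilon|B|$ for some $\varepsilon>0$ and large $B$. The same two lemmas apply, with $\Bcal=\Lambda_{B\cup J}\sm\Lambda_B$ and with each point assigned the part of its support lying in $J$.
\end{proof}

\section{Groups of units}\label{sec:rings}

Rings in this section need not have a unit. A \emph{subgroup of $1+A$} is a group of units of the unitalization of $A$ that is contained in $1+A$. We say that such a group $G$ \emph{spans} $A$ if the elements $g-1$ generate $A$ additively. In general they generate a subring.

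\begin{theorem}\label{thm:units}
Let $A$ be a $\Sigma$-ring that is finitely generated and of finite exponent as a $\Sigma$-module. Then every invariant subgroup of $1+A$ is good.
\end{theorem}

We will use the following consequence of the classification of finite simple groups.

\begin{theorem}[{\cite{HLS}, \cite[Thm~7.1]{GS}}]\label{thm:GS}
Let $U$ be a finite dimensional vector space over $\overline\F_p$. Let $H\le\GL(U)$ be finite, irreducible, primitive and tensor-indecomposable, containing a non-scalar element $g$ with $\rk(g-1)\le r$. If $\dim U$ is large enough in terms of $r$, then $H$ has a normal subgroup that is either an alternating group on its fully deleted permutation module, or one of $\mathrm{SL}$, $\mathrm{Sp}$, $\mathrm{SU}$, $\Omega$ on its natural module, with scalars extended from a finite field.
\end{theorem}

The next proposition is close to the structure theory of finitary linear groups due to Phillips \cite{Phillips} and Hall \cite{Hall}, and the use of ultraproducts comes from that subject. We give a direct proof, which keeps track of the action of $\Sigma$.

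\begin{proposition}\label{prop:finitary}
Let $V$ and $\Pi$ be infinite dimensional, finitely generated $\Sigma$-modules over a finite field $F$, with an invariant nondegenerate pairing. Let $A=V\otimes_F\Pi\subset\End_F(V)$, and let $G$ be an invariant subgroup of $1+A$ that spans $A$. Then $G$ has a characteristic subgroup $N$, not spanning $A$, such that $G/N$ has a good infinite simple normal subgroup of finite index.
\end{proposition}

\begin{proof}
Choose finitely many orbits of elements $g\in G$ such that the $g-1$ generate $A$. We call these elements \emph{small}, and let $r$ bound the ranks of the $g-1$. Write $V_n=V_{[n]}$ and $\Pi_n=\Pi_{[n]}$. By Lemma~\ref{lem:modules}(1), for large $n$ the $g-1$ with $g\in G_{[n]}$ small generate $A_{[n]}=V_n\otimes\Pi_n$. They therefore generate $\End_F(\bar V_n)$, where $\bar V_n=V_n/(V_n\cap\Pi_n^\perp)$. In particular, the small elements of $G_{[n]}$ act irreducibly on $U_n=\bar V_n\otimes\overline F$, whose dimension tends to infinity.

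Let $\bar G_n$ be the image of $G_{[n]}$ in $\GL(U_n)$. If $g=g'\otimes g''$ acts on $U'\otimes U''$ and $g''$ is not scalar, then $\rk(g-1)\ge\dim U'$. So $\bar G_n$ is tensor-indecomposable once $\dim U_n>r^2$. Fix a non-principal ultrafilter on $\mathbb N$, to which ``almost all'' will refer. By Theorem~\ref{thm:GS}, one of the following cases holds for almost all $n$.

\smallskip
\emph{Case 1: $\bar G_n$ is imprimitive, or normalizes an alternating group as in Theorem~\ref{thm:GS}.}
In the imprimitive case some small element moves a block, so the blocks have dimension at most $r$. An element $g$ is the identity on all but at most $2\rk(g-1)$ blocks. In the alternating case, $g$ is a scalar times a permutation. Once $\dim U_n$ is large compared to $\rk(g-1)$, the scalar is $1$ and the permutation moves at most $2\rk(g-1)+4$ points.

Let $\mathbf k$ be the ultrapower of $\overline F$. The module $V\otimes_F\mathbf k$ is irreducible under the small elements, so its natural non-zero map to the ultraproduct $U$ of the $U_n$ is injective. The image lies in $\sum_g(g-1)U$. By the bounds above, each $(g-1)U$ involves only finitely many ultraproducts of blocks, or of coordinates. We obtain a $G$-embedding
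\[
V\otimes_F\mathbf k\subset\bigoplus_{\mu\in M}U_\mu,
\]
where the $U_\mu$ are finite dimensional and are permuted by $G$. Each element of $G$ moves finitely many of them, and a small element at most $2r+4$. After projecting, we may assume that $M$ is a single orbit. It is infinite, and the projection to each $U_\mu$ is non-zero.

No non-empty finite subset of $M$ is stable under the small elements, as it would give a non-zero finite dimensional quotient of $V\otimes\mathbf k$. Proper blocks of imprimitivity in $M$ are finite, since they are moved by some element. So they have size at most $2r+4$. Let $\Lambda$ be a system of proper blocks of maximal size, and $N$ the kernel of the action on $\Lambda$. This action is primitive, so $\Alt(\Lambda)\le G/N\le\Sym(\Lambda)$ by the Jordan--Wielandt theorem \cite[Thm~3.3D]{DM}.

The group $N$ does not span $A$, because $V\otimes\mathbf k$ has a non-zero finite dimensional quotient as an $N$-module. It embeds in a product of copies of some $\GL_d(\mathbf k)$, so its finite $\ell$-subgroups are abelian for all large primes $\ell$. A normal subgroup of $G$ not contained in $N$ has image containing $\Alt(\Lambda)$. Being locally finite, it does not have this property. Thus $N$ is characteristic.

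All automorphisms of $\Alt(\Lambda)$ come from permutations of $\Lambda$ \cite[Thm~8.2A]{DM}, so $\Sigma$ acts on $\Lambda$. Each point is the only point moved by both of two suitable $3$-cycles, so $\Lambda$ is a $\Sigma$-set. Each point is moved by a small element, so there are finitely many orbits. By Proposition~\ref{prop:classical} and Lemma~\ref{lem:good}(3), $\Alt(\Lambda)$ is good.

\smallskip
\emph{Case 2: $\bar G_n$ has a classical normal subgroup $L_n$.}
Let $U_0\subset U_n$ be its natural module, over a field $F_0$. The additive span of $L_n$ is $\End_{F_0}(U_0)$, so every $g\in\bar G_n$ is a scalar multiple of an element of $\GL(U_0)$. The latter preserves the form of $L_n$, if there is one, up to a scalar. If $\rk(g-1)<\frac12\dim U_n$, then $g$ itself lies in $\GL(U_0)$, because an eigenvalue of multiplicity more than half the dimension lies in $F_0$. It is then an isometry, because the form does not vanish on its fixed space. Applied to the small elements, this gives $\End_F(\bar V_n)=\End_{F_0}(U_0)$. So $F_0=F$, and we may take $U_0=\bar V_n$.

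We may assume that the type of $L_n$ does not depend on $n$. If it is $\mathrm{SL}$, let $E=V\op\Pi$, let $E_n=V_n\op\Pi_n$, and let $\beta_n$ be the split structure. Otherwise let $E=V$, let $E_n=V_n$, and let $\beta_n$ be the form of $L_n$ pulled back to $E_n$. Let $R_n$ be the radical of $E_n$, which is fixed pointwise by $G_{[n]}$. Let $\bar E_n=E_n/R_n$, and let $H_n\le G_{[n]}$ be the preimage of $L_n$. The subspace $[V_n,H_n]$ is an $A_{[n]}$-submodule mapping onto $\bar V_n$, so it is $V_n$. The same holds for $\Pi_n$. Hence
\begin{equation}\label{eq:perfect}
[E_n,H_n]=E_n.
\end{equation}

The elements of $H_n$ that are trivial on $\bar E_n$ act on $E_n$ as $1+\phi$, with $\phi\in\Hom(\bar E_n,R_n)$. The maps $\phi$ that occur form an additive group, stable under precomposition with $L_n$. The additive span of $L_n$ is the full ring of endomorphisms of $\bar E_n$, homogeneous ones in the split case. So this group is $\Hom(\bar E_n,R'_n)$ for a subspace $R_n'\subset R_n$. Now $L_n$ acts on $E_n/R_n'$, and by \eqref{eq:perfect} the dual of $R_n/R'_n$ embeds in $H^1(L_n;\bar E_n^*)$.

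In large dimension this cohomology group vanishes, unless $L_n$ is symplectic in characteristic $2$. In that case it is one-dimensional, and the non-split extension is the orthogonal module of odd dimension \cite{JP}. So either $R_n'=R_n$, or $H_n$ preserves a quadratic form on $E_n$ with polar form $\beta_n$ whose zero set in $R_n$ is $R_n'$. In the second event, replace $\beta_n$ by this quadratic form. In all cases we now have:
\begin{itemize}
\item[$(*)$] every isometry of $(E_n,\beta_n)$ that fixes $R_n$ pointwise and induces an element of $L_n$ on $\bar E_n$ is the restriction of an element of $H_n$.
\end{itemize}

We next make $E$ a formed space; in the split case it already is one. By \eqref{eq:perfect}, an $H_n$-invariant sesquilinear form on $E_n$ descends to $\bar E_n$, and an invariant quadratic form is determined by its polar form. By Schur's lemma, $\beta_n$ is thus the only $H_n$-invariant form of its type, up to a scalar. In particular, each $g\in G$ preserves $\beta_n$ for almost all $n$, also after the replacement above. As $F$ is finite, the $\beta_n$ have a pointwise limit $\beta$ along the ultrafilter, and it is $G$-invariant.

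Choose $g,h\in G$ with $(h^{-1}-1)(g-1)\ne0$, as we may since $A^2\ne0$. The finite sets $(g-1)V$ and $(h-1)V$ pair non-trivially under almost all $\beta_n$, hence under $\beta$. Since $V$ is irreducible, $(E,\beta)$ is a formed space. By the uniqueness above, $\beta$ restricts to $\beta_n$ for almost all $n$, and $\Sigma$ preserves $\beta$ up to scalars. A shift fixes a pair of vectors with non-zero pairing, so it preserves $\beta$.

We have shown that $G\le\Is(E)$. Let $D\subset E$ be nondegenerate of large finite dimension, so that the commutator subgroup $\Is(D)'$ is quasisimple. Choose $n$ as above with $D\subset E_n$. For $y\in\Is(D)'$, property $(*)$ gives $\tilde y\in H_n$ agreeing with $y$ on $E_n$. The element $z=y^{-1}\tilde y$ fixes $E_n$ pointwise, so $(z-1)E\subset E_n^\perp$, and $z$ is central in $\Is(E_n)$. Hence $[y_1,y_2]=[\tilde y_1,\tilde y_2]\in G$ for all $y_1,y_2\in\Is(D)'$, and so $\Is(D)'\le G$.

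The union of the groups $\Is(D)'$ is simple, and it is normal of finite index in $\Is(E)$. It is good by Proposition~\ref{prop:classical} and Lemma~\ref{lem:good}(3). We take $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
Let $\Gamma$ be the subgroup. We use induction on the length of $A$ as a $\Sigma$-module, and may assume that $\Gamma$ spans $A$. If $I$ is a proper non-zero invariant ideal, then $\Gamma\cap(1+I)$ and the image of $\Gamma$ in $1+A/I$ are good, so $\Gamma$ is good. If $A^2=0$, then $\Gamma$ is isomorphic to a submodule of $A$, and is good by Lemma~\ref{lem:sums}. So assume that there is no such ideal and that $A^2=A\ne0$. Then $pA=0$ for a prime $p$.

We determine the structure of $A$. By Lemma~\ref{lem:good}(1), $A_S^2=A_S\ne0$ for large $S$. This finite ring is not nilpotent, so it contains a non-zero idempotent. The Jacobson radical of $A$ is thus a proper invariant ideal, hence zero.

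For a non-zero idempotent $e$, the ring $eAe$ is a finitely generated module after shifting. So $\dim_{\F_p}(eAe)_{[n]}$ is eventually a polynomial in $n$, with leading term $mn^d/d!$ for a positive integer $m$. Choose $e$ with $(d,m)$ lexicographically minimal. If $e$ were a sum of two non-zero orthogonal idempotents $e_1,e_2$, then $e_1Ae_1\op e_2Ae_2\subset eAe$ would contradict minimality. Every element of $eAe$ has an idempotent power, and is therefore nilpotent or invertible. So $eAe$ is a local ring. Its radical is contained in that of $A$, so it is a division ring. Being locally finite, it is a field $F$, algebraic over $\F_p$. Its elements have finite $\Sigma^{s(e)}$-orbits, so $F\subset A_{s(e)}$ is finite.

By the theory of minimal one-sided ideals in semiprime rings \cite[Ch~IV]{Jacobson}, $AeA$ is a simple ring. It is isomorphic to $V\otimes_F\Pi$, where $V=Ae$ and $\Pi=eA$ are paired nondegenerately by multiplication. The distinct translates $A_\omega$ of $AeA$ generate an invariant ideal, so $A=\bigoplus_\omega A_\omega$. Thus $\Gamma\le\bigoplus G_\omega$, where the projection $G_\omega$ of $\Gamma$ spans $A_\omega$.

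If $V$ is finite, we are done by Lemma~\ref{lem:sums}(3). Otherwise apply Proposition~\ref{prop:finitary} to one factor, after shifting, and transport the result to the others. This gives characteristic subgroups $N_\omega\le G_\omega$ and good simple subgroups $T_\omega\le G_\omega/N_\omega$. The latter are also characteristic, being the smallest subgroups of finite index. The group $\Gamma\cap\bigoplus N_\omega$ spans a proper subring of $A$, so it is good by induction. Let $\bar\Gamma\le\bigoplus G_\omega/N_\omega$ be the quotient. The projections of $\bar\Gamma\cap\bigoplus T_\omega$ are normal in the $T_\omega$, so this group is good by Lemma~\ref{lem:sums}(2). The remaining quotient is good by Lemma~\ref{lem:sums}(3). Lemma~\ref{lem:good}(2) finishes the proof.
\end{proof}

\section{Deducing connectivity from polynomial growth}\label{sec:growth}

In this section $K$ is an FI-group as in Theorem~\ref{thm:B}. Let $\Gamma=\bigcup_nK_{[n]}$. This is a locally finite $\Sigma$-group, and $K_S\le\Gamma_S$.

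\begin{theorem}\label{thm:good}
The $\Sigma$-group $\Gamma$ is good.
\end{theorem}

We will map $\Gamma$ to a ring as in Theorem~\ref{thm:units} and show that the kernel is nilpotent. Both steps use the following lemma, which turns a bound on degrees into finite generation.

\begin{lemma}\label{lem:operators}
Let $M$ be a $\Sigma$-module whose finitely generated submodules have degree at most $d$. Let $M(S)\subset M_S$ be an increasing equivariant family of finitely generated abelian groups. Suppose given, equivariantly for the sets $T$ of some size $k$, finite sets $\mathcal E_T\subset M(T)$ and finite sets $\mathcal O_T$ of additive endomorphisms of $M$ commuting with $\Sigma^T$. Assume that $\mathcal O_TM(S)\subset M(S)$ for $T\subset S$, and that $M$ is generated by the $\mathcal E_T$ under all these operators. Then $M$ is a finitely generated $\Sigma$-module.
\end{lemma}

\begin{proof}
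Let $M^0$ be the span of the $\mathcal E_T$, and let $M^{t+1}=M^t+\sum_T\mathcal O_TM^t$. These are finitely generated $\Sigma$-modules with union $M$. Fix $S$ of size $k+3d+1$. We show that $M^t_S\subset M(S)$ for all $t$.

For $t=0$ this is Lemma~\ref{lem:modules}(1). By Lemma~\ref{lem:modules}(2), $M^{t+1}$ is generated by finitely many orbits of elements $v$ and $ov$, with $v\in M^t_U$, $|U|=2d+1$ and $o\in\mathcal O_T$. They are supported in $U$ and $T\cup U$, which have size at most $k+2d+1$. By Lemma~\ref{lem:modules}(1), $M^{t+1}_S$ is spanned by those for which this set lies in $S$. They belong to $M(S)$ by induction.

So $M_S=M(S)$ is a finitely generated abelian group. Its translates generate $M$, by Lemma~\ref{lem:modules}(2) applied to each $M^t$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $N$ be an invariant normal subgroup of $\Gamma$ such that $Q=\Gamma/N$ is good. There is an $s$ such that each $N\cap K_S$ is the normal closure in $K_S$ of the groups $N\cap K_T$ with $T\subset S$ and $|T|\le s$.
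\end{lemma}

\begin{proof}
Let $J\subset S$, where $J$ has a fixed large size and $S$ is much larger. Then $K_S$ is generated by the $K_{S\sm\{j\}}$ with $j\in J$. By Lemma~\ref{lem:good}(1), $K_{S\sm I}$ maps onto $Q_{S\sm I}$ for $I\subset J$. The coset complex of $Q$ is simply connected, so $Q_S$ is the colimit of the $Q_{S\sm I}$ with $I\ne\emptyset$. Let $N'$ be the normal closure in $K_S$ of the groups $N\cap K_{S\sm\{j\}}$. The colimit gives a surjective section of $K_S/N'\to Q_S$, so $N'=N\cap K_S$. The lemma follows by induction on $|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Choose an integer $\delta\ge2$ with $\log|K_{[n]}|\le n^\delta$ for large $n$, and put $e=\delta+1$. Let $A$ be the image of $\Z\Gamma$ in the quotient of $\Z[\Gamma\rtimes\Sigma]$ by the two-sided ideal generated by $\theta_e$. Conjugation makes $A$ a $\Sigma$-ring. Let $R$ be the kernel of $\Gamma\to A^\times$.

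\smallskip
\emph{Step 1: $\Gamma/R$ is good.} For a $3$-cycle $u$ and $y\in A$ we have
\[
y-uyu^{-1}=(1-u)y+uy(1-u^{-1}).
\]
Expand the action of $\theta_{2e}$ on $y$ by this rule. Each term has at least $e$ factors $1-u^{\pm1}$ on one side of $y$, and so vanishes. By \eqref{eq:degree}, the finitely generated submodules of $A$ have degree less than $2e$. Apply Lemma~\ref{lem:operators}, with $M(S)$ the image of $\Z K_S$, with $\mathcal E_T=\{1\}$, and with $\mathcal O_T$ the left multiplications by $K_T$. It shows that $A$ is a finitely generated $\Sigma$-module.

Choose $m\ge3$ annihilating the torsion of $A$. Suppose that $g\in\Gamma$ has image $1+my$ in $A$. For large $S$, multiplication by $g$ on the lattice $A_S/\text{torsion}$ has finite order and is the identity modulo $m$. It is then the identity by Minkowski's lemma. So $y$ is torsion, and $my=0$. Thus $\Gamma/R$ embeds in the units of $A/mA$, and it is good by Theorem~\ref{thm:units}.

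\smallskip
\emph{Step 2: finite subgroups of $R$ are nilpotent.} There is a constant $C$ such that, for every nonabelian finite simple group $T$, the group $\Aut(T)$ has a faithful representation of dimension at most $C\log|T|$ over a prime field. This follows from the classification. For alternating groups, use the permutation module. For groups of Lie type, take the adjoint module, viewed over the prime field, and induce it from the subgroup of index at most $6$ generated by the inner, diagonal and field automorphisms.

Let $P$ be a chief factor of $K_{[n]}\rtimes\Sigma_n$. Then $K_{[n]}\rtimes\Sigma_n$ has a representation over a prime field, of dimension $O(\log|P|)=O(n^\delta)$, whose kernel is the centralizer of $P$. If $P$ is abelian, use $P$ itself. If $P=T^l$, use $\Aut(P)=\Aut(T)\wr\Sigma_l$. For large $n$, all these representations are annihilated by $\theta_e$, by Lemma~\ref{lem:small}.

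If $g\in R$, then $g-1$ lies in the ideal of $\Z[K_{[n]}\rtimes\Sigma_n]$ generated by $\theta_e$ for all large $n$. So $g$ centralizes every chief factor, and hence lies in the Fitting subgroup of $K_{[n]}\rtimes\Sigma_n$. For $n$ large enough, this applies to all elements of a given finite subgroup of $R$.

\smallskip
\emph{Step 3: $R$ is nilpotent and $\Gamma$ is good.} Let $L=\bigoplus_{i\ge1}\gamma_iR/\gamma_{i+1}R$ be the Lie ring of the lower central series. Let $L(S)$ be the image in $L$ of the corresponding Lie ring of $R\cap K_S$, so that $|L(S)|\le|K_S|$. If $M\subset L$ is a finitely generated submodule, then $M_{[n]}\subset L([n])$ for large $n$ by Lemma~\ref{lem:modules}(1). So $M$ has degree at most $\delta$ by \eqref{eq:degree}.

For $T$ of a fixed large size, let $\mathcal E_T$ be the image of $R\cap K_T$ in $R/\gamma_2R$. Let $\mathcal O_T$ consist of the conjugations by $K_T$ and the brackets with $\mathcal E_T$. By Step~1 and Lemma~\ref{lem:normal}, the $\Gamma$-conjugates of the $\mathcal E_T$ span $R/\gamma_2R$, which generates $L$ as a Lie ring. So Lemma~\ref{lem:operators} applies, and $L$ is a finitely generated $\Sigma$-module. It is torsion, and hence has finite exponent.

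It follows that the lower central series stops at some $N=\gamma_iR=[R,N]$. It also follows that $\Gamma/N$ is good, by Step~1 and Lemmas~\ref{lem:sums} and~\ref{lem:good}(2). Let $s$ be given by Lemma~\ref{lem:normal} for $N$. For large $n$, the finite group $N\cap K_{[s]}$ lies in $[R\cap K_{[n]},N\cap K_{[n]}]$. The latter group is normalized by $K_{[n]}$ and $\Sigma_n$, so it equals $N\cap K_{[n]}$. As $R\cap K_{[n]}$ is nilpotent by Step~2, this forces $N\cap K_{[n]}=1$. Thus $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:good} and Lemma~\ref{lem:good}(1), $\Gamma$ is good and $K_S=\Gamma_S$ for large $S$. This gives (1).

For (2), use induction on $i$. The action of $K_{[n]}$ on the complex in (1) gives a spectral sequence with
\[
E^1_{p,q}=\bigoplus_{I\subset[m],\,|I|=p}H_q(K_{[n]\sm I};\Z),
\]
converging to zero for $p+q\le m/c-1$. Fix $m\ge c(i+1)$ larger than the degrees of the FI-modules $H_q(K;\Z)$ with $q<i$. For large $n$, their shifts by $n-m$ are semi-induced and generated in degrees less than $m$. So the rows $q<i$ are exact. Hence $\bigoplus_jH_i(K_{[n]\sm\{j\}};\Z)\to H_i(K_{[n]};\Z)$ is onto for large $n$, and $H_i(K;\Z)$ is finitely generated.
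\end{proof}

\section{Coset complexes and destabilization complexes}\label{sec:W}

\begin{definition}[\cite{RWW}]\label{def:LH}
Let $(\Ccal,\op,0)$ be a monoidal category with $0$ initial, and let $G_n=\Aut(a\op x^{\op n})$. The category is \emph{locally homogeneous at $(a,x)$} if, for $1\le t\le n$, the group $G_n$ acts transitively on $\Hom(x^{\op t},a\op x^{\op n})$, and $G_{n-t}$ maps isomorphically onto the stabilizer of the inclusion of the last $t$ summands. The semi-simplicial set $W_n=W_n(a,x)$ has $p$-simplices $\Hom(x^{\op p+1},a\op x^{\op n})$, with face maps given by omitting a summand of the source.
\end{definition}

Simplices with $p\ge n$ do not affect Theorem~\ref{thm:A}, and we discard them. The argument below resembles the one in \cite{LSW}, in that connectivity is transferred through an auxiliary complex.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The symmetry makes $K_S=\Aut(a\op x^{\op S})$ an FI-group, and its structure maps are injective by local homogeneity. The group $G_n$ is transitive on the vertices and on the edges of $W_n$. So if $W_n$ is connected, $G_n$ is generated by $G_{n-1}$ and the transposition of the last two summands, which lies in $K_{\{n-1,n\}}$. Hence $K$ is generated in finite degree.

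For $m\le n$, let $X^m_n$ be the complex with simplices $\coprod_{\emptyset\ne I\subset[m]}\Hom(x^{\op I},a\op x^{\op n})$. By local homogeneity it is the complex of Theorem~\ref{thm:B}(1). So there is an integer $c\geq1$ with $\eta(X^m_n)\ge m/c$ for $n\ge2m+c$.

Put $m=\lfloor n/3\rfloor$. Let $Z$ have a simplex with $s+|I|$ vertices for each morphism
\[
x^{\op s}\op x^{\op I}\to a\op x^{\op n},\qquad s\ge0,\quad I\subset[m],\quad 0<s+|I|\le n,
\]
with faces given by omitting summands. It contains $W_n$, where $I=\emptyset$, and $X^m_n$, where $s=0$. By local homogeneity, the extensions of a given morphism from $x^{\op t}$ to $t'\le n-t$ further summands correspond to the morphisms $x^{\op t'}\to a\op x^{\op n-t}$, compatibly with faces.

First build $Z$ from $X^m_n$, in order of increasing $s$. For each $(s-1)$-simplex of $W_n$ we attach a join $\Delta^{s-1}*L$ along $\partial\Delta^{s-1}*L$. If $s\le m-c$, then $L\cong X^m_{n-s}$ and $\eta(L)\ge m/c$. So \eqref{eq:cone} gives
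\[
\eta(Z)\ge\min(m/c,\,m-c)\ge\frac{n-b'}{k},\qquad\text{where } k=3c\text{ and } b'=3c^2+2.
\]

Now build $Z$ from $W_n$, in order of increasing $t=|I|$, by attaching joins $\Delta^{t-1}*W_{n-t}$. For $t=1$ we cone off translates of the inclusion $W_{n-1}\to W_n$. These maps are null-homotopic, since $f\mapsto f\op x$ extends the inclusion over the cone. So $W_n$ is a retract of the complex obtained at this stage. Applying \eqref{eq:cone} to the remaining stages gives
\[
\eta(W_n)\ge\min\Big(\eta(Z),\ \min_{2\le t\le m}\big(t-1+\eta(W_{n-t})\big)\Big).
\]
As $t-1\ge t/k$ for $t\ge2$, induction on $n$ shows that $\eta(W_n)\ge(n-b')/k$, the case $n\le b'$ being trivial. This is the theorem, with $b=b'+2k$.
\end{proof}

\begin{example}[A growth assumption is needed]\label{ex:paths}
For a finite set $S$, let $P_S$ be the $\F_2$-algebra with basis the words
\[
x_{i_0i_1}x_{i_1i_2}\cdots x_{i_{t-2}i_{t-1}}u_{i_{t-1}i_t},\qquad t\ge1,\quad u\in\{x,y\},
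\]
where $i_0,\dots,i_t\in S$ are distinct. A product of words is their concatenation if that is again such a word, and is zero otherwise. Let $K_S\le1+P_S$ be the finite group generated by the $1+x_{ij}$ and $1+y_{ij}$, and let $G_n=K_{[n]}\rtimes\Sigma_n$. Elements with disjoint sets of indices commute. So the $G_n$ form a symmetric monoidal groupoid, and define a homogeneous category by \cite[Sec~1.1]{RWW}. The complexes $W_n$ are connected for $n\ge3$.

Fix $n\ge3$. Enlarge $P_{[n]}$ by an element $z$ that annihilates everything, declaring each closed word $x_{i_1i_2}\cdots x_{i_{n-1}i_n}y_{i_ni_1}$ through all $n$ indices to equal $z$. This defines a central extension of $G_n$ by $\Z/2$, which splits over $G_{n-1}$. The element $1+x_{12}\cdots x_{n-1,n}$ is an iterated commutator of generators. It commutes with $1+y_{n1}$ in $G_n$, whereas their lifts have commutator $1+z$. So the extension does not split. Hence $H_2(G_{n-1};\F_2)\to H_2(G_n;\F_2)$ is not onto for any $n\ge3$.
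\end{example}

\begin{remark}[Limits of the argument]
The constants $b$ and $k$ depend on the family, and we have not tried to estimate them. The symmetry is used throughout, via the theory of FI-modules, and we do not know whether Theorem~\ref{thm:A} holds in the braided case. We also do not know whether the connectedness assumption is automatic when $\Ccal$ is locally standard, as it is in \cite{LSW}.
\end{remark}

\end{document}
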